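\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\my}{\mathcal{Y}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Parbun}{\operatorname{Parbun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
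\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Vertices without compactifications]{Vertices in the multiplicative eigenvalue problem without compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale and Kiers described the vertices on the regular faces of the multiplicative eigenvalue polytope of a simple group in terms of Gromov--Witten invariants and Levi subgroups. We give a short proof of their theorem, for all standard parabolic subgroups, and of their quantum form of Fulton's conjecture. A dimension count in the effective cone replaces the study of the boundary of a Kontsevich compactification.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group with maximal compact subgroup $K$, and fix $s\geq 3$. The multiplicative eigenvalue problem asks which $s$-tuples of conjugacy classes of $K$ contain elements with product $1$. Conjugacy classes are indexed by the fundamental alcove $\mathscr{A}$, and the solutions form a convex polytope $P(s,K)\subseteq\mathscr{A}^s$ \cite{MW}. Inequalities for it were found in \cite{Bis} for $SU(2)$, in \cite{AW,Blocal} for $SU(n)$, and in \cite{TW} in general. Belkale and Kumar \cite{BKq} obtained an irredundant system (see also \cite{RHorn}).

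Belkale and Kiers \cite{BK} determined the vertices, continuing work on the Hermitian problem \cite{BRays,BKiers} and on $SU(n)$ \cite{BRigid}. They showed that the cone over a regular face is a product. One factor is spanned by explicit divisors, and the other is an explicit linear image of the cone attached to a Levi subgroup. We give a shorter proof of these results, which are Theorems \ref{formula}, \ref{typeI} and \ref{induction} below.

\subsection{A note on the method}
A regular face comes with a birational morphism $\pi$ from a stack of parabolic reductions to the stack of parabolic $G$-bundles. The hard step is to list the divisors that $\pi$ misses. In \cite[\S\S2--7]{BK} one compactifies by stable maps, classifies the boundary strata of codimension one, and proves that the unwanted strata are contracted. The last part uses the tangent space estimates of \cite{BKR} and the deformation theory of nodal curves.

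We work in the effective cone instead. Let $E$ be a divisor missed by $\pi$. By removing $E$ from effective divisors, one sees that the classes on the face which do not have $E$ as a fixed component span a subspace of codimension at most one in the span of the face. Semicontinuity of the parabolic degree puts this subspace in a wall of $\mathscr{A}^s$, and there is room for only one wall. That wall identifies $E$ (Proposition \ref{boundary}).

There are two smaller simplifications. One $SL_2$ computation treats all walls of the alcove together, and replaces \cite[\S\S8--11]{BK}. Also, the induction map is computed without finding the class of the ramification divisor.

The rest of the framework is due to others. Levification comes from \cite{BKu,BKq}. The proof that a face has the expected dimension follows Ressayre \cite{Ress}, as adapted in \cite[\S8]{BKq}. Computing divisor classes on rational curves, splitting off the type I rays, and inducing from the Levi subgroup are ideas of \cite{BRays,BKiers,BK}. Ressayre \cite{RFulton} earlier deduced Fulton's original conjecture from the facets of Horn cones, by a different argument. No result of \cite{BK} or \cite{BKR} is used in our proofs.

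\subsection{The cone and its walls}
Fix a maximal torus and a Borel subgroup $H\subset B\subset G$. Let $R$ be the set of roots, $\alpha_1,\dots,\alpha_r$ the simple roots, $\theta$ the highest root, $W$ the Weyl group and $Q^\vee$ the coroot lattice. Identify $\frh$ with $\frh^*$ by the invariant form with $(\theta,\theta)=2$. Put $\alpha_0=-\theta$ and $s_0=s_\theta$.

Let $\mx=\Parbun_G$ be the stack of $G$-bundles on $\P^1$ with flags ($B$-reductions) at fixed distinct points $p_1,\dots,p_s$. Its line bundles are indexed by tuples $(\vec\lambda,\ell)=(\lambda_1,\dots,\lambda_s,\ell)$ of $s$ weights and an integer, the level \cite{LS,Sorger}. We write them additively. Let $\mc_G\subset\Pic_\Q(\mx)$ be the cone of classes with an effective positive multiple. Through $(\vec\lambda,\ell)\mapsto\vec\lambda/\ell$, it is the cone over the rational points of $P(s,K)$ \cite[Theorem 5.2]{BKq}. So we seek the extremal rays of $\mc_G$.

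A \emph{wall} is a pair $a=(j,i)$ with $1\le j\le s$ and $0\le i\le r$. Its equation is the linear form
$$c_a(\vec\lambda,\ell)=(\lambda_j,\alpha_i^\vee)+\delta_{i0}\,\ell .$$
A class is \emph{dominant} if every $c_a$ is nonnegative on it. A nonzero dominant class has positive level.

\subsection{Formulas for divisor classes}
Let $P\neq G$ be a standard parabolic subgroup with Levi subgroup $L\supseteq H$. Let $W^P$ be the set of shortest representatives of $W/W_L$. Write $\overline{v}\in W^P$ for the representative of $v$, and $|v|$ for the length of $v$. We identify $H_2(G/P)$ with $Q^\vee/Q_L^\vee$. A character $\omega$ of $P$ is \emph{ample} if $(\omega,\beta)>0$ for all $\beta\in R^+\setminus R_L$.

\begin{definition}
A \emph{type} is a tuple $\tau=(v_1,\dots,v_s;d)$ with $v_j\in W^P$ and $d\in H_2(G/P)$. A $P$-reduction $f$ of a point of $\mx$ has type $\tau$ if
\begin{itemize}
\item $f(p_j)$ lies in the Schubert cell $Bv_jP/P$ defined by the flag at $p_j$, for each $j$;
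\item the line bundle associated with each character $\omega$ of $P$ has degree $-(\omega,d)$.
\end{itemize}
Let $\Omega_\tau$ be the stack of pairs $(x,f)$ with $x\in\mx$ and $f$ a reduction of $x$ of type $\tau$. Let $\pi:\Omega_\tau\to\mx$ be the projection.
\end{definition}

By Riemann--Roch, the relative dimension of $\pi$ is
$$\rd(\tau)=\dim G/P+\int_d c_1(T_{G/P})-\sum_j\bigl(\dim G/P-|v_j|\bigr).$$
If $\rd(\tau)=0$, the number of points in a general fibre of $\pi$ is the Gromov--Witten invariant $\langle\tau\rangle=\langle v_1,\dots,v_s\rangle_d$. If $\rd(\tau)=-1$, let $D(\tau)$ be the push-forward of the cycle $[\Omega_\tau]$. This is the closure of the image, counted with the degree of $\pi$, when that closure is a divisor, and it is zero otherwise. It is the divisor considered in \cite{BK}, since compactifying $\Omega_\tau$ changes neither the closure nor the degree.

\begin{definition}
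A wall $a=(j,i)$ is an \emph{ascent} of $\tau$ if $(v_j\omega,\alpha_i^\vee)>0$ for ample $\omega$, and a \emph{descent} if $(v_j\omega,\alpha_i^\vee)<0$. The type $s_a\tau$ is obtained by replacing $v_j$ with $\overline{s_iv_j}$, and $d$ with $d+\delta_{i0}\,v_j^{-1}\alpha_0^\vee$.
\end{definition}

The signs do not depend on $\omega$. We have $s_as_a\tau=\tau$, and $a$ is an ascent of $\tau$ exactly when it is a descent of $s_a\tau$. For $i\ge1$, an ascent means that $s_iv_j$ lies in $W^P$ and is longer than $v_j$, and a descent means that $s_iv_j$ is shorter than $v_j$. For $i=0$, a descent means that $\overline{s_\theta v_j}$ is longer than $v_j$. So the descents are the data of kinds (A) and (B) in \cite[\S1.5]{BK}.

\begin{theorem}\label{formula}
Let $\tau=(v_1,\dots,v_s;d)$ have $\rd(\tau)=-1$.
\begin{enumerate}
\item If $a$ is an ascent of $\tau$, then $c_a(D(\tau))=\langle s_a\tau\rangle$. For all other walls, $c_a(D(\tau))=0$.
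\item The level of $D(\tau)$ is $\langle v_1,\dots,v_s,\overline{s_\theta w_0}\rangle_{d+\theta^\vee}$, where $w_0$ is the longest element of $W$.
\end{enumerate}
\end{theorem}

\subsection{Type I rays}
For a type $\tau$ and a character $\omega$ of $P$, the \emph{parabolic degree} is the linear form
$$h^\omega_\tau(\vec\lambda,\ell)=\sum_j(\lambda_j,v_j\omega)-\ell\,(\omega,d).$$
Now fix $\tau=(u_1,\dots,u_s;d)$ with
\begin{equation}\label{hyp}
\langle u_1,\dots,u_s\rangle_d^{\circledast_0}=1 .
\end{equation}
This means that $\langle\tau\rangle=1$ and that $\tau$ is Levi-movable in the sense of \cite{BKq}, a condition recalled in Section \ref{open}. Put
$$V=\{\ml\in\Pic_\Q(\mx): h^\omega_\tau(\ml)=0\text{ for all }\omega\},\qquad \mf=\mc_G\cap V .$$
For maximal $P$, the cones $\mf$ are the regular facets of $\mc_G$. All other facets lie in walls \cite[Theorem 1.3]{BKq}. Hence a vertex of $P(s,K)$ that lies on no regular facet is a vertex of $\mathscr{A}^s$, and it is enough to describe the extremal rays of each $\mf$.

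For a descent $a$ of $\tau$ we will see that $\rd(s_a\tau)=-1$, and we put $D_a=D(s_a\tau)$. Define
$$\mf_{\II}=\{\ml\in\mf: c_a(\ml)=0\text{ for all descents }a\},\qquad
\pr(\ml)=\ml-\sum_{a\text{ descent}}c_a(\ml)\,[D_a].$$

\begin{theorem}\label{typeI}
The cone $\mf$ is a face of $\mc_G$ and spans $V$. Moreover:
\begin{enumerate}
\item Each $D_a$ is a prime divisor, and $c_b(D_a)=\delta_{ab}$ for all descents $a,b$.
\item $h^0(\mx,\mo(\sum_a m_aD_a))=1$ for all integers $m_a\ge0$.
\item Each $[D_a]$ lies on $\mf$ and spans an extremal ray of $\mc_G$.
\item Addition gives an isomorphism $\prod_a\Q_{\ge0}[D_a]\times\mf_{\II}\to\mf$.
\end{enumerate}
\end{theorem}

\subsection{Induction and type II rays}\label{introind}
Write $L'=[L,L]=\prod_k L_k$ with each $L_k$ simple and simply connected, and let $\theta_k$ be the highest root of $L_k$. Put $\my=\Parbun_{L'}=\prod_k\Parbun_{L_k}$. Its Picard group is the sum of those of the factors, and its effective cone is $\prod_k\mc_{L_k}$.

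Let $\mathscr{A}_L=\{\mu\in\frh_{\mathbb R}: 0\le(\beta,\mu)\le1\text{ for all }\beta\in R_L^+\}$. The group $W_L\ltimes Q_L^\vee$ permutes the alcoves of $R_L$ simply transitively. So there is a unique pair $w\in W_L$, $\nu\in Q^\vee$ with
\begin{equation}\label{shift}
\nu\equiv d \pmod{Q_L^\vee},\qquad w\mathscr{A}_L-\nu=\mathscr{A}_L .
\end{equation}
(Up to conventions, $\nu$ is the Peterson--Woodward lift of $d$ \cite{Wood}.) For $(\vec\lambda,\ell)\in\Pic_\Q(\mx)$ put
$$\lambda_1'=wu_1^{-1}\lambda_1-\ell\nu,\qquad \lambda_j'=u_j^{-1}\lambda_j\quad(j>1).$$
Let $\res(\vec\lambda,\ell)\in\Pic_\Q(\my)$ be the class whose $L_k$-component has as weights the restrictions of the $\lambda_j'$, and has level $2\ell/(\theta_k,\theta_k)$. We regard weights of $L'$ as rational weights of $H$ that vanish on the centre of $L$.

\begin{theorem}\label{induction}
There is a unique linear map $\Ind:\Pic_\Q(\my)\to\Pic_\Q(\mx)$ with the following two properties.
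\begin{enumerate}
\item On classes all of whose levels are zero,
$$\Ind(\mu_1,\dots,\mu_s,0)=\pr(u_1w^{-1}\mu_1,\,u_2\mu_2,\dots,u_s\mu_s,\,0).$$
\item $\Ind$ kills the $L_k$-component of $\res[D_a]$, for every $k$ and every descent $a$.
\end{enumerate}
It satisfies $\Ind\circ\res=\pr$ on $V$, and it maps $\prod_k\mc_{L_k}$ onto $\mf_{\II}$. In particular, every extremal ray of $\mf_{\II}$ is the image of an extremal ray of some $\mc_{L_k}$.
\end{theorem}

One descent $a$ suffices to compute $\Ind$: subtract multiples of the components of $\res[D_a]$ until all levels vanish, and then apply (1). The quantum form of Fulton's conjecture follows as Corollary \ref{fulton}.

\section{Some preliminaries}

All the stacks $\Parbun$ below are smooth. Each connected one has a quasi-compact open substack whose complement has codimension at least two, so divisors have finitely many components. The trivial bundles form the dense open substack $[(G/B)^s/G]$ of $\mx$, so $H^0(\mx,\mo)=\C$.

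\subsection{Regluing}
Let $z$ be a local coordinate at $p_j$, and let $I\subset G[[z]]$ be the preimage of $B$. A \emph{frame} at $p_j$ is a trivialization on the formal disc in which the flag is standard. Frames form an $I$-torsor. Given frames $e_j$ of $x\in\mx$ and elements $g_j\in G((z))$, we \emph{reglue} $x$ by keeping the bundle away from the $p_j$ and declaring the $e_jg_j$ to be frames.

This defines a morphism $(G((z))/I)^s\to\mx$. It pulls $(\vec\lambda,\ell)$ back to the exterior product of the homogeneous line bundles with affine weights $(\lambda_j,\ell)$ \cite{LS,Sorger}. We need two standard properties of those line bundles \cite[Chapters VII and XIII]{Kumar}. An affine root is a function $\hat\beta=\beta+n$ on $\frh$, with root subgroup $U_\beta(\C z^n)$. It is positive if this subgroup lies in $I$, or equivalently if $\hat\beta\ge0$ on $\mathscr{A}$. Let $S_{\hat\beta}$ be the copy of $SL_2$ generated by the root subgroups of $\pm\hat\beta$.

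\begin{enumerate}
\item[(P1)] For $\hat\beta=\beta+n$ positive, regluing at $p_j$ by elements of $S_{\hat\beta}$ gives a map $\P^1\to\mx$. On it, $(\vec\lambda,\ell)$ has degree
$\frac{2}{(\beta,\beta)}\bigl((\lambda_j,\beta)+n\ell\bigr)$.
\item[(P2)] Reglue the trivial bundle by elements $z^{\nu_j}\dot w_j$, with $\nu_j\in Q^\vee$ and $w_j\in W$. Then $H$ acts on the resulting point, and it acts on the fibre of $(\vec\lambda,\ell)$ by the character $-\sum_j(w_j\lambda_j-\ell\nu_j)$.
\end{enumerate}

For a wall $a=(j,i)$, we call the curves in (P1) with $\hat\beta=\hat\alpha_i:=\alpha_i+\delta_{i0}$ the \emph{$a$-lines}. They are the fibres of a $\P^1$-fibration $\mx\to\mx_a$. Here $\mx_a$ is the smooth stack of torsors obtained by enlarging $I$ at $p_j$ to the parahoric subgroup generated by $I$ and $S_{\hat\alpha_i}$ \cite{Heinloth}. By (P1), $c_a$ is the degree on $a$-lines. In particular, \emph{effective classes are dominant}.

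\subsection{Reductions}\label{reductions}
Let $\tau=(v_1,\dots,v_s;d)$ be any type. A point of $\Omega_\tau$ is a $P$-bundle of degree $d$ together with a reduction of its fibre at each $p_j$ to $P\cap v_j^{-1}Bv_j$. Hence $\Omega_\tau$ is smooth and irreducible. The morphism $\pi$ is representable, separated and of finite type.

For ample $\omega$, let $M_\omega$ be the irreducible $G$-module of highest weight $\omega$. A reduction $f$ of type $\tau$ of a bundle $\mathcal{E}$ gives a line subbundle of degree $-(\omega,d)$ in $\mathcal{E}\times^GM_\omega$, its \emph{Pl\"ucker line}.

Near $p_j$, write $f=g(z)P$ with $g\in G[[z]]$ and $g(0)\in B\dot v_jp$ for some $p\in P$. Then $gp^{-1}\dot v_j^{-1}\in I$. So \emph{there is a frame in which $f$ is the constant $\dot v_jP$}. In that frame the Pl\"ucker line is generated by an extremal vector of weight $v_j\omega$.

\subsection{Levification}
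Let $\Parbun_L(d)$ be the stack of $L$-bundles of degree $d$ with flags at the $p_j$. It is connected. The identity component $Z$ of the centre of $L$ acts by automorphisms on each of its points. The projection $P\to L$ and the inclusion $L\to P$ give morphisms
$$\xi:\Omega_\tau\to\Parbun_L(d),\qquad \iota:\Parbun_L(d)\to\Omega_\tau,\qquad \xi\iota=\mathrm{id}.$$
The composite $\pi\iota$ extends the structure group to $G$ and then reglues by the $\dot v_j^{-1}$.

The next lemma is known \cite{BKu,BKq}, and we recall its proof.

\begin{lemma}\label{levi}
Let $\mn$ be a line bundle on $\Omega_\tau$, and let $\omega\in Q^\vee$ be ample. Let $n$ be the weight of $t^\omega\in Z$ on the fibres of $\iota^*\mn$.
\begin{enumerate}
\item If $n<0$, then $\mn$ has no nonzero sections.
\item If $n=0$, then $\mn\cong\xi^*\iota^*\mn$, and every section satisfies $\sigma=\xi^*\iota^*\sigma$.
\item If $\mn=\pi^*\ml$, then $n=-h^\omega_\tau(\ml)$.
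\end{enumerate}
Consequently, if $h_\tau^\omega(\ml)>0$ for some ample $\omega$, then all sections of $\ml$ vanish on $\pi(\Omega_\tau)$.
\end{lemma}

\begin{proof}
The homomorphisms $p\mapsto t^\omega pt^{-\omega}$ of $P$ preserve each $P\cap v_j^{-1}Bv_j$. They extend to $t=0$, where they give the projection to $L$. Extending structure groups along them defines a morphism $\mathbb{A}^1\times\Omega_\tau\to\Omega_\tau$, which is the identity at $t=1$ and $\iota\xi$ at $t=0$. Multiplication by $t^\omega$ makes this morphism invariant under scaling of $\mathbb{A}^1$, and over $0$ the resulting action is that of $t^\omega\in Z$.

So the pullback of $\mn$ is $\mathbb{G}_m$-equivariant. Locally on $\Omega_\tau$ it has a generator of weight $n$, unique up to a unit on $\Omega_\tau$. An invariant section is this generator times $t^n$ times a function on $\Omega_\tau$. Regularity at $t=0$ gives (1), and comparing $t=0$ with $t=1$ gives (2).

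For (3), we may compute $n$ at one point. Choose a lift $\tilde d\in Q^\vee$ of $d$, and apply (P2) with $z^{\tilde d}\dot v_1^{-1}$ at $p_1$ and $\dot v_j^{-1}$ at the other points.
\end{proof}

\section{Cycle classes}

In this section $\tau=(v_1,\dots,v_s;d)$ is any type and $a=(j,i)$ is a wall. Write $v=v_j$, fix an ample $\omega$, and put $m=(v\omega,\alpha_i^\vee)$. From the definitions,
\begin{equation}\label{reflect}
h^\omega_{s_a\tau}=h^\omega_\tau-\tfrac12(\alpha_i,\alpha_i)\,m\,c_a .
\end{equation}

\begin{lemma}\label{length}
If $a$ is an ascent of $\tau$, then $\rd(s_a\tau)=\rd(\tau)+1$.
\end{lemma}

\begin{proof}
For $i\geq1$ the length of $v$ goes up by one and $d$ is unchanged. For $i=0$ we count roots (compare \cite[\S4]{BK}). Let $N=\{\beta\in R:(\beta,v\omega)<0\}=-v(R^+\setminus R_L)$. Then $|v|$ counts the positive $\beta\in N$, and $|\overline{s_\theta v}|$ counts the $\beta\in N$ with $s_\theta\beta$ positive. Therefore
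$$\rd(s_a\tau)-\rd(\tau)=\sum_{\beta\in N}\bigl([s_\theta\beta>0]-[\beta>0]+(\beta,\theta^\vee)\bigr),$$
where a bracket is $1$ if the statement in it holds and $0$ otherwise. For $\beta\ne\pm\theta$ we have $(\beta,\theta^\vee)\in\{0,\pm1\}$, and in each of the three cases the summand vanishes. Since $a$ is an ascent, $\theta\in N$ and $-\theta\notin N$. The summand for $\theta$ is $1$.
\end{proof}

The bundles on an $a$-line $\Gamma$ are identified away from $p_j$. As $G/P$ is proper, a reduction of one of them determines a reduction of each of them.

\begin{lemma}\label{line}
Let $f$ have type $\tau$ at a point $x$ of an $a$-line $\Gamma$.
\begin{enumerate}
\item If $a$ is an ascent, $f$ has type $s_a\tau$ at every other point of $\Gamma$.
\item If $a$ is a descent, $f$ has type $s_a\tau$ at exactly one point of $\Gamma$, and type $\tau$ at all the others.
\item Otherwise $f$ has type $\tau$ at every point of $\Gamma$.
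\end{enumerate}
\end{lemma}

\begin{proof}
Choose a frame at $p_j$ in which the Pl\"ucker line is generated by an extremal vector $\eta\in M_\omega$ of weight $v\omega$. Let $S=S_{\hat\alpha_i}$ act on $M_\omega((z))$. At the point $g\in S/(S\cap I)=\Gamma$, the same local section is expressed as $g^{-1}\eta$. If $m=0$, then $S$ fixes $\eta$, which gives (3).

Suppose $m\neq0$. Then $\eta$ generates an irreducible $S$-module. It is a highest weight vector if $m>0$, and a lowest weight vector if $m<0$. The opposite extremal vector is $z^{-\delta_{i0}m}\eta'$, where $\eta'\in M_\omega$ has weight $s_iv\omega$.

The $S$-orbit of the line $\C\eta$ is a $\P^1$. On it $S\cap I$ has two orbits: the highest weight line, and the orbit of the lowest weight line. So $g^{-1}\eta$ is a highest weight vector for exactly one $g\in\Gamma$, and it is $I$-conjugate to a lowest weight vector for all other $g$.

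Where $g^{-1}\eta$ is conjugate to a multiple of $\eta$, the type is $\tau$. Where it is conjugate to a multiple of $z^{-\delta_{i0}m}\eta'$, the position at $p_j$ is $\overline{s_iv}$, and the degree of the Pl\"ucker line drops by $\delta_{i0}m=\delta_{i0}(\omega,v^{-1}\alpha_0^\vee)$. This holds for every ample $\omega$, so the type there is $s_a\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $x_0\in\mx$ be general, and let $\Gamma$ be the $a$-line through it. The number $c_a(D(\tau))=D(\tau)\cdot\Gamma$ is the degree of $\Omega_\tau\to\mx_a$, a morphism between irreducible stacks of the same dimension. So it is the number of pairs $(x,f)\in\Omega_\tau$ with $x\in\Gamma$, and this number is finite.

If $a$ is not an ascent, then by Lemma \ref{line} one such pair would give infinitely many. Hence there are none.

Let $a$ be an ascent. Since $\rd(\tau)=-1$, the point $x_0$ has no reduction of type $\tau$. By Lemma \ref{line}(1), each pair $(x,f)$ gives a reduction of $x_0$ of type $s_a\tau$. By Lemma \ref{line}(2), applied to $s_a\tau$, each such reduction comes from exactly one pair. By Lemma \ref{length}, there are $\langle s_a\tau\rangle$ of them. This proves (1).

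For (2), add a marked point $p_{s+1}$, and extend $\tau$ by the open cell $v_{s+1}=\overline{w_0}$. The new divisor is the pullback of $D(\tau)$. It has $\lambda_{s+1}=0$, so its level is its coordinate $c_{(s+1,0)}$. The wall $(s+1,0)$ is an ascent, and $\overline{w_0}^{\,-1}\alpha_0^\vee\equiv\theta^\vee$ modulo $Q_L^\vee$. Now apply (1).
\end{proof}

\section{The Levi subgroup and the dimension of the face}

From now on $\tau=(u_1,\dots,u_s;d)$ satisfies \eqref{hyp}. Write $\Omega=\Omega_\tau$ and $\mx_L=\Parbun_L(d)$.

\subsection{An open substack}\label{open}
Since $\langle\tau\rangle=1$, the morphism $\pi:\Omega\to\mx$ is birational. Let $\mr\subset\Omega$ be its ramification divisor, the zero locus of the Jacobian. \emph{Levi-movability is the condition that $\iota(\mx_L)\not\subseteq\mr$.} (Its equivalence with a numerical condition on $\tau$ is \cite[Theorem 3.15]{BKq}.)

By Zariski's main theorem, $\pi$ identifies $\Omega-\mr$ with an open substack $U\subseteq\mx$. A \emph{boundary divisor} is a prime divisor of $\mx$ disjoint from $U$.

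\begin{lemma}\label{basic}
\begin{enumerate}
\item $\mf$ is a face of $\mc_G$.
\item An effective divisor that does not contain $\pi\iota(\mx_L)$ has its class in $\mf$. In particular, this holds for boundary divisors.
\item A general point of a boundary divisor has no reduction of type $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\pi$ is dominant, Lemma \ref{levi} gives $h^\omega_\tau\le0$ on $\mc_G$ for all ample $\omega$. These $\omega$ span the characters of $P$.

(2) Automorphisms of a point fix the value of any section there. So $Z$ acts trivially on a fibre at which a section is nonzero, and we apply Lemma \ref{levi}(3). A boundary divisor does not contain $\pi\iota(\mx_L)$, by Levi-movability.

(3) Work on a smooth chart of $\mx$. If a point of $\Omega$ lies over the generic point of a divisor, its local ring dominates a discrete valuation ring with the same fraction field. The two rings are then equal, so $\pi$ is \'etale at that point and the divisor meets $U$.
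\end{proof}

\subsection{Changing the degree}
Let $I_L=I\cap L((z))$. Conjugation by $(z^\nu\dot w)^{-1}$ sends the root subgroup of $\hat\beta$ to that of the affine root $\mu\mapsto\hat\beta(w\mu-\nu)$. So by \eqref{shift}, $z^\nu\dot w$ normalizes $I_L$. Regluing by it at $p_1$ is therefore an isomorphism $\Parbun_L(0)\to\mx_L$, as in \cite[\S7]{BKq}. Composing with extension of the structure group from $L'$ to $L$ gives a morphism $\epsilon:\my\to\mx_L$.

\begin{lemma}\label{compare}
\begin{enumerate}
\item Pullback along $\pi\iota\epsilon:\my\to\mx$ is the map $\res$.
\item $\epsilon$ is surjective and identifies the divisors on $\mx_L$ with those on $\my$. If $Z$ acts trivially on a line bundle $\mn$ on $\mx_L$, then $\mn$ and $\epsilon^*\mn$ have the same rational sections.
\item Every element of $\Pic_\Q(\my)$ is the class of a $\Q$-divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
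(1) The composite extends the structure group to $G$, and reglues by $g_1=z^\nu\dot w\dot u_1^{-1}$ and by $g_j=\dot u_j^{-1}$ for $j>1$. We have $g_j^{-1}I_Lg_j\subseteq I$. Let $\beta+n$ be a simple affine root of some $L_k$, and consider the corresponding line in $\my$ at $p_j$. It maps to the curve (P1) of the positive affine root
$$u_1w^{-1}\beta+n-(\beta,\nu)\quad(j=1),\qquad\qquad u_j\beta+n\quad(j>1).$$
So $(\vec\lambda,\ell)$ has degree $\frac2{(\beta,\beta)}\bigl((\lambda_j',\beta)+n\ell\bigr)$ on it. This is also the degree of $\res(\vec\lambda,\ell)$, and these degrees determine a line bundle on $\my$.

(2) Let $A$ be the torus $L/L'$. An $A$-bundle of degree zero on $\P^1$ is trivial, and a reduction of an $L$-bundle to $L'$ is a trivialization of its $A$-bundle. So $\epsilon$ is an $A$-torsor. Write its points as pairs $(y,t)$, with $y\in\mx_L$ and $t$ a trivialization. An element $\zeta\in Z$, acting as an automorphism of $y$, is an isomorphism $(y,t)\to(y,\zeta t)$. Since $Z\to A$ is surjective, every divisor on $\my$ is $A$-invariant. So is every rational section of $\epsilon^*\mn$, when $Z$ acts trivially on $\mn$. Hence they descend.

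(3) Three general Borel subgroups of $L'$ meet in its finite centre. As $s\ge3$, a dense open substack of $\my$ is therefore a gerbe with finite band over a variety. A power of any line bundle descends to that variety, and so has a nonzero rational section.
\end{proof}

\subsection{Lifting divisors}
Let $F$ be a $\Q$-divisor on $\my$, viewed on $\mx_L$. Restrict $\xi^*F$ to $U$, and let $\widehat F$ be the closure of the result in $\mx$. The map $F\mapsto\widehat F$ is linear.

\begin{lemma}\label{lift}
\begin{enumerate}
\item If $F$ is effective, then $[\widehat F]\in\mf$.
\item If $\ml\in V$ and $[F]=\res\ml$, then $\ml-[\widehat F]$ is a linear combination of classes of boundary divisors.
\item $\mf$ spans $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For general $y\in\mx_L$, the point $\iota(y)$ lies in $U$, and $\xi\iota(y)=y$ does not lie on $F$. Apply Lemma \ref{basic}(2).

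(2) After scaling, $\ml$ is a line bundle and $F$ is the divisor of a rational section $\sigma$ of $\res\ml$. Since $\ml\in V$, the torus $Z$ acts trivially on $\iota^*\pi^*\ml$. By Lemma \ref{compare}, $\sigma$ descends to $\mx_L$. By Lemma \ref{levi}(2), $\xi^*\sigma$ is a rational section of $\pi^*\ml$, and hence of $\ml$. Its divisor agrees with $\widehat F$ on $U$.

(3) Given $\ml\in V$, choose $F$ as in (2), using Lemma \ref{compare}(3). Write $F$ as a difference of effective $\Q$-divisors, and apply (1), (2) and Lemma \ref{basic}(2).
\end{proof}

\section{The boundary}

We first prove the semicontinuity of the parabolic degree, for all weights in the closed alcove at once.

\begin{lemma}\label{limit}
Every $x\in\mx$ has a reduction of some type $\tau'$ such that $h^\omega_{\tau'}\ge h^\omega_\tau$ on dominant classes, for every ample $\omega$.
\end{lemma}

\begin{proof}
Choose a family $\mathcal{E}$ over $\C[[t]]$ with special fibre $x$ and generic fibre in $U$. The generic fibre has a reduction of type $\tau$. As $G/P$ is proper, this reduction has a limit at the generic point of the special fibre, and the limit extends to a reduction of $x$. Let $\tau'=(v_1,\dots,v_s;d')$ be its type.

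On the generic fibre, the Pl\"ucker line is a nowhere vanishing map $\sigma:\mo(-(\omega,d))\to\mathcal{E}\times^GM_\omega$. Multiply $\sigma$ by a power of $t$ so that it extends over $t=0$ with nonzero restriction $\sigma_0$. Then $\sigma_0$ maps into the Pl\"ucker line of the limit, so it has $(\omega,d-d')$ zeros. If $k_j$ is its order at $p_j$, then
\begin{equation}\label{zeros}
\sum_jk_j\le(\omega,d-d').
\end{equation}

Fix $j$ and $\mu\in\mathscr{A}$. Expand an element of $M_\omega[[z]]$ as $\sum z^n\eta_{n,\chi}$, with $\eta_{n,\chi}$ of weight $\chi$. Let $\val_\mu$ be the least value of $n+(\chi,\mu)$ over the nonzero terms. Positive affine roots are nonnegative at $\mu$, so $\val_\mu$ is invariant under $I$. The same holds over any extension field of $\C$. Using the frames of Section \ref{reductions}, we find that at $p_j$
$$\val_\mu(\sigma)=(u_j\omega,\mu),\qquad \val_\mu(\sigma_0)=k_j+(v_j\omega,\mu).$$
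Now compute both in a single frame over $\C[[t]]$. Setting $t=0$ can only remove terms, so
$$k_j+(v_j\omega,\mu)\ge(u_j\omega,\mu).$$
For a nonzero dominant class $(\vec\lambda,\ell)$, take $\mu=\lambda_j/\ell$, sum over $j$, and use \eqref{zeros}.
\end{proof}

\begin{proposition}\label{boundary}
The boundary divisors are exactly the $D_a$, where $a$ runs over the descents of $\tau$. Moreover $c_b(D_a)=\delta_{ab}$ for all descents $a,b$.
\end{proposition}

\begin{proof}
\emph{Step 1: the classes.} Let $a=(j,i)$ be a descent. It is an ascent of $s_a\tau$, so $\rd(s_a\tau)=-1$ by Lemma \ref{length}. Theorem \ref{formula} gives $c_a(D_a)=\langle\tau\rangle=1$. By definition $D_a$ is a multiple of a prime divisor, so it is prime.

Any other descent $b=(j',i')$ of $\tau$ is still a descent of $s_a\tau$. This is clear if $j'\ne j$. If $j'=j$, then $(\alpha_i,\alpha_{i'}^\vee)\le0$, so
$$(s_iu_j\omega,\alpha_{i'}^\vee)=(u_j\omega,\alpha_{i'}^\vee)-(u_j\omega,\alpha_i^\vee)(\alpha_i,\alpha_{i'}^\vee)<0 .$$
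Hence $c_b(D_a)=0$, by Theorem \ref{formula}.

\smallskip
\emph{Step 2: $D_a$ is a boundary divisor.} Let $(y,f)\in\Omega_{s_a\tau}$ be general. Since $c_a(D_a)\neq0$, the $a$-line $\Gamma$ through $y$ is general. So all but finitely many of its points have exactly one reduction of type $\tau$. By Lemma \ref{line}(1), $f$ has type $\tau$ on $\Gamma-\{y\}$. If $y$ were in $U$, it would have a reduction $f'\ne f$ of type $\tau$. By Lemma \ref{line}(2), $f'$ would also have type $\tau$ at all but one point of $\Gamma$, a contradiction. So $D_a$ is disjoint from $U$. In particular $[D_a]\in\mf$.

\smallskip
\emph{Step 3: the equations of two distinct walls are linearly independent on $V$.} A combination $\kappa c_a+\kappa'c_b$ that vanishes on $V$ equals $h_\tau^\omega$ for some rational character $\omega$ of $P$. Since $s\ge3$, some $\lambda_k$ occurs in neither $c_a$ nor $c_b$. Its coefficient in $h^\omega_\tau$ is $u_k\omega$, so $\omega=0$. As $c_a$ and $c_b$ are not proportional, $\kappa=\kappa'=0$.

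\smallskip
\emph{Step 4: there are no other boundary divisors.} Let $E$ be a boundary divisor. Consider the effective divisors that have class in $V$ and do not contain $E$, and let $V_E$ be the span of their classes. We know that $[E]\in V$. So removing the component $E$ from an effective divisor with class in $V$ leaves a class in $V_E$. Since $\mf$ spans $V$,
\begin{equation}\label{codim}
V=V_E+\Q[E].
\end{equation}

Choose such divisors $F_1,\dots,F_n$ whose classes span $V_E$. By Lemma \ref{basic}(3), there is a point $x\in E$ that lies on no $F_k$ and has no reduction of type $\tau$. Let $\tau'=(v_1,\dots,v_s;d')$ be the type given by Lemma \ref{limit} at $x$. Then $\tau'\ne\tau$, so there is an ample $\omega$ with
$$\varphi:=h^\omega_{\tau'}-h^\omega_\tau\neq0 .$$
The form $\varphi$ is nonnegative on the cone defined by the inequalities $c_a\ge0$. By Farkas' lemma, $\varphi=\sum_an_ac_a$, summed over all walls, with $n_a\ge0$.

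Since $x\notin F_k$, Lemma \ref{levi} gives $h^\omega_{\tau'}(F_k)\le0$. Also $h^\omega_\tau(F_k)=0$, so $\varphi(F_k)\le0$. But $[F_k]$ is dominant. Hence every $c_a$ with $n_a>0$ vanishes on all the $[F_k]$, and so on $V_E$. By \eqref{codim} and Step 3, there is exactly one such wall $a=(j,i)$.

Comparing the coefficients of $\lambda_j$ in $\varphi=n_ac_a$ gives
$$v_j\omega=u_j\omega+n_a\alpha_i^\vee .$$
The vectors $v_j\omega$ and $u_j\omega$ have the same length, and $n_a>0$. So $(u_j\omega,\alpha_i^\vee)<0$, which says that $a$ is a descent.

Finally, $D_a$ is effective with class in $V$. Since $c_a(D_a)=1$, this class is not in $V_E$. By the definition of $V_E$, the prime divisor $D_a$ contains $E$. Thus $E=D_a$.
\end{proof}

\section{Proof of Theorem \ref{typeI}}

Lemmas \ref{basic}(1) and \ref{lift}(3) show that $\mf$ is a face spanning $V$. Proposition \ref{boundary} gives part (1), and with Lemma \ref{basic}(2) it gives $[D_a]\in\mf$.

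Let $\ml\in V$ be a line bundle, and let $a$ be a descent with $c_a(\ml)>0$. By \eqref{reflect}, $h^\omega_{s_a\tau}(\ml)>0$. By Lemma \ref{levi}, every section of $\ml$ vanishes on $D_a$. Subtracting $[D_a]$ keeps the class in $V$, lowers $c_a$ by one, and does not change $c_b$ for the other descents $b$. Repeating this, we get
\begin{equation}\label{sections}
H^0(\mx,\ml)\cong H^0(\mx,\pr\ml)
\end{equation}
for every line bundle $\ml\in V$ with $c_a(\ml)\ge0$ for all descents $a$.

For $\ml=\sum m_a[D_a]$ we have $\pr\ml=0$, and (2) follows. Effective classes are dominant, so \eqref{sections} also gives $\pr(\mf)\subseteq\mf_{\II}$. Therefore $\ml\mapsto((c_a(\ml)[D_a])_a,\pr\ml)$ is inverse to the map in (4). By (4), each $[D_a]$ spans an extremal ray of $\mf$. Since $\mf$ is a face of $\mc_G$, this proves (3). \qed

\medskip
Put $\mr_L=\iota^*\mr$, which is a divisor on $\mx_L$ by Levi-movability. The following is the quantum form of Fulton's conjecture proved in \cite{BK}. The classical case is due to \cite{BKR}.

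\begin{corollary}\label{fulton}
$h^0(\Parbun_L(d),\mo(m\mr_L))=1$ for all $m\ge0$.
\end{corollary}

\begin{proof}
The Jacobian of $\pi$ is nonzero at a point of $\iota(\mx_L)$, so $Z$ acts trivially on its line bundle there. By Lemma \ref{levi}(2), $\mr=\xi^*\mr_L$. Hence regular functions on $\mx_L-\mr_L$ pull back injectively to $U$. By Proposition \ref{boundary}, a regular function on $U$ is a section of $\mo(n\sum_aD_a)$ for large $n$. It is constant by Theorem \ref{typeI}(2).
\end{proof}

\section{Induction}

\begin{proof}[Proof of Theorem \ref{induction}]
By Proposition \ref{boundary}, $\pr$ kills every boundary divisor. For a $\Q$-divisor $F$ on $\my$, put
$$\Ind[F]=\pr[\widehat F].$$
By Lemma \ref{lift}(2) with $\ml=0$, this depends only on the class of $F$. By Lemma \ref{compare}(3), it defines a linear map on all of $\Pic_\Q(\my)$. Lemma \ref{lift}(2) also gives $\Ind\circ\res=\pr$ on $V$.

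\smallskip
\emph{The image of the cone.} If $F$ is effective, then $[\widehat F]\in\mf$, so $\Ind[F]\in\mf_{\II}$. Conversely, by Lemma \ref{levi}(2), a nonzero section of a line bundle in $V$ stays nonzero on $\mx_L$, and hence on $\my$. So $\res(\mf)\subseteq\prod_k\mc_{L_k}$. For $\ml\in\mf_{\II}$ we have $\Ind(\res\ml)=\pr\ml=\ml$. Thus $\prod_k\mc_{L_k}$ maps onto $\mf_{\II}$. The statement about extremal rays follows, since the $\mc_{L_k}$ are pointed polyhedral cones.

\smallskip
\emph{Property (1).} The class $(u_1w^{-1}\mu_1,u_2\mu_2,\dots,u_s\mu_s,0)$ lies in $V$, because the $\mu_j$ vanish on the centre of $L$. Its image under $\res$ is $(\mu_1,\dots,\mu_s,0)$. Apply $\Ind\circ\res=\pr$.

\smallskip
\emph{Property (2).} The class $\res[D_a]$ lies in $\prod_k\mc_{L_k}$, so each of its components induces to an element of $\mf_{\II}$. These elements add up to $\pr[D_a]=0$. Nonzero elements of $\mc_G$ have positive level, so each of them is zero.

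\smallskip
\emph{Uniqueness.} The vectors $\alpha_0^\vee,\dots,\alpha_r^\vee$ span $\frh$ and satisfy a linear relation with positive coefficients. So $u_1\omega\neq 0$ pairs negatively with one of them, and $\tau$ has a descent $a$. Since $D_a$ has positive level, so does each component of $\res[D_a]$. These components, together with the classes of level zero, span $\Pic_\Q(\my)$.
\end{proof}

\begin{remark}
Since $\mr=\xi^*\mr_L$, we have $\widehat{\mr_L}=0$. The argument for property (2) then shows that $\Ind$ kills each $L_k$-component of $[\mr_L]$. The algorithm of \cite[\S15]{BK} is based on this vanishing together with formula (1), so it computes the same map.
\end{remark}

\section{An example}

We redo one computation from \cite[\S16]{BK}, with Bourbaki's numbering. Let $G=\operatorname{Spin}(8)$, let $P$ be the maximal parabolic attached to $\alpha_1$, and let $\tau=(s_1,\,s_2s_1,\,s_4s_2s_1;\,1)$. There are four descents, and the classes listed in loc.\ cit.\ are
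\begin{align*}
[D_{(1,1)}]&=(\omega_1,\omega_4,\omega_3,1), & [D_{(2,2)}]&=(\omega_2,\omega_2,2\omega_3,2),\\
[D_{(1,0)}]&=(0,\omega_3,\omega_3,1), & [D_{(3,4)}]&=(\omega_2,\omega_3+\omega_4,\omega_3+\omega_4,2).
\end{align*}
Here $\nu=\alpha_1^\vee$ and $w=s_2s_3s_4s_2$, and one finds $\res[D_{(1,0)}]=(\omega_2^L,\omega_3^L,\omega_3^L,1)$. This class induces to zero. Therefore
\begin{align*}
\Ind(0,0,0,1)&=-\Ind(\omega_2^L,\omega_3^L,\omega_3^L,0)\\
&=-\pr\bigl(-\omega_1,\ \tfrac12(\omega_2+\omega_3-\omega_4),\ \tfrac12(\omega_3+\omega_4),\ 0\bigr)
=(\omega_2,\omega_3,\omega_3,2).
\end{align*}
This agrees with the type II ray that Belkale and Kiers obtain from the ramification divisor.

\begin{thebibliography}{BKR12}

\bibitem[AW98]{AW} S.~Agnihotri and C.~Woodward, \emph{Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. \textbf{5} (1998), 817--836.

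\bibitem[Bel01]{Blocal} P.~Belkale, \emph{Local systems on $\P^1-S$ for $S$ a finite set}, Compositio Math. \textbf{129} (2001), 67--86.

\bibitem[Bel19]{BRays} P.~Belkale, \emph{Extremal rays in the Hermitian eigenvalue problem}, Math. Ann. \textbf{373} (2019); arXiv:1705.10580.

\bibitem[Bel22]{BRigid} P.~Belkale, \emph{Rigid local systems and the multiplicative eigenvalue problem}, Ann. of Math. \textbf{195} (2022), 911--995.

\bibitem[BKi20]{BKiers} P.~Belkale and J.~Kiers, \emph{Extremal rays in the Hermitian eigenvalue problem for arbitrary types}, Transform. Groups \textbf{25} (2020); arXiv:1803.03350.

\bibitem[BKi23]{BK} P.~Belkale and J.~Kiers, \emph{Vertices in multiplicative eigenvalue problem for arbitrary groups}, arXiv:2306.16676.

\bibitem[BKu06]{BKu} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006), 185--228.

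\bibitem[BKu16]{BKq} P.~Belkale and S.~Kumar, \emph{The multiplicative eigenvalue problem and deformed quantum cohomology}, Adv. Math. \textbf{288} (2016); arXiv:1310.3191.

\bibitem[BKR12]{BKR} P.~Belkale, S.~Kumar and N.~Ressayre, \emph{A generalization of Fulton's conjecture for arbitrary groups}, Math. Ann. \textbf{354} (2012); arXiv:1004.4379.

\bibitem[Bis98]{Bis} I.~Biswas, \emph{A criterion for the existence of a parabolic stable bundle of rank two over the projective line}, Internat. J. Math. \textbf{9} (1998), 523--533.

\bibitem[Hei10]{Heinloth} J.~Heinloth, \emph{Uniformization of $\mathcal{G}$-bundles}, Math. Ann. \textbf{347} (2010), 499--528.

\bibitem[Kum02]{Kumar} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LS97]{LS} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 499--525.

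\bibitem[MW98]{MW} E.~Meinrenken and C.~Woodward, \emph{Hamiltonian loop group actions and Verlinde factorization}, J. Differential Geom. \textbf{50} (1998), 417--469.

\bibitem[Res09]{RFulton} N.~Ressayre, \emph{A short geometric proof of a conjecture of Fulton}, arXiv:0901.3633.

\bibitem[Res10]{Ress} N.~Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. \textbf{180} (2010), 389--441.

\bibitem[Res13]{RHorn} N.~Ressayre, \emph{On the quantum Horn problem}, arXiv:1310.7331.

\bibitem[Sor99]{Sorger} C.~Sorger, \emph{On moduli of $G$-bundles on a curve for exceptional $G$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 127--133.

\bibitem[TW03]{TW} C.~Teleman and C.~Woodward, \emph{Parabolic bundles, products of conjugacy classes, and Gromov--Witten invariants}, Ann. Inst. Fourier \textbf{53} (2003), 713--748.

\bibitem[Woo05]{Wood} C.~Woodward, \emph{On D.~Peterson's comparison formula for Gromov--Witten invariants of $G/P$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1601--1609.

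\end{thebibliography}
\end{document}
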